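# Free convolution preserves symmetric unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free additive convolution of two symmetric unimodal probability measures on the line is unimodal, and that the same holds for free multiplicative convolution on the circle. This settles two conjectures of Hasebe and Ueda. The proof is a maximum principle along an inverse Loewner chain of nonlinear resolvents. We also answer two related questions: the analogous statement on the positive half-line is false, and the only freely strongly unimodal measures are point masses.

## 1. Introduction

A probability measure on $\mathbb R$ is *unimodal* with mode $m$ if it equals $c\delta_m+p(x)\,dx$, where $p$ is nondecreasing on $(-\infty,m)$ and nonincreasing on $(m,\infty)$. Let $\mathcal U(\mathbb R)$ be the class of unimodal measures symmetric about $0$.

Let $\mathcal U(\mathbb T)$ be the class of probability measures $c\delta_1+p(\theta)\,d\theta$ on the unit circle with $p$ even and nonincreasing on $(0,\pi]$. The symmetric unimodal measures on $\mathbb T$ are the members of $\mathcal U(\mathbb T)$ and their rotations by $\pi$.

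Both classes are weakly closed. They consist of the mixtures of uniform distributions on centred, possibly degenerate, intervals or arcs (Khinchin's representation).

Wintner [W] proved that $\mathcal U(\mathbb R)$ is closed under classical convolution. The following questions were raised about the free convolutions $\boxplus$ and $\boxtimes$.

1. **[HU1, Conjecture 3.5].** If $\mu,\nu\in\mathcal U(\mathbb R)$, then $\mu\boxplus\nu$ is unimodal.
2. **[HU2, Conjecture 5.2].** If $\mu,\nu$ are symmetric and unimodal on $\mathbb T$, then $\mu\boxtimes\nu$ is unimodal.
3. **[HUW, Problem 4.3].** Call a measure on $(0,\infty)$ *log-unimodal* if its image under $\log$ is unimodal. If $\mu,\nu$ are log-unimodal and invariant under $x\mapsto1/x$, is $\mu\boxtimes\nu$ log-unimodal?
4. **[HU1, Problem 3.11].** Call $\lambda$ *freely strongly unimodal* if $\lambda\boxplus\nu$ is unimodal for every unimodal $\nu$. Is there such a $\lambda$ other than a point mass?

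### Previous results

To my knowledge, the best previous results are the following.

- Statement 1 holds when one factor is a semicircle law [HU1, Theorem 3.6]. It holds when one factor is a Cauchy law, since free and classical convolution then agree. By a theorem of Hasebe and Sakuma [HS, §4], it holds when both factors are freely infinitely divisible with symmetric unimodal free Lévy measures.
- Statement 2 holds when one factor is a free normal distribution or a Poisson kernel [HU2].
- Question 3 has a positive answer when one factor is a marginal of free positive multiplicative Brownian motion [HUW, Theorem 4.2].
- In Question 4, no example has finite variance [HU1, Theorem 3.10].

### New results

We settle all four questions, with no assumptions on moments, regularity or infinite divisibility.

**Theorem A.** If $\mu_1,\mu_2\in\mathcal U(\mathbb T)$, then $\mu_1\boxtimes\mu_2\in\mathcal U(\mathbb T)$.

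Rotating a factor rotates the product, so this proves Statement 2.

**Theorem B.** If $\mu_1,\mu_2\in\mathcal U(\mathbb R)$, then $\mu_1\boxplus\mu_2\in\mathcal U(\mathbb R)$. Moreover, if $\mu\in\mathcal U(\mathbb R)$, then $\mu^{\boxplus t}\in\mathcal U(\mathbb R)$ for every real $t\ge1$.

In particular, a symmetric free Lévy process that is unimodal at one positive time is unimodal at all later times.

**Theorem C.** Let $\mu_L$ be the image under $\exp$ of $\frac34\delta_0+\frac14\mathrm{Unif}[-L,L]$. For all large $L$, the measure $\mu_L\boxtimes\mu_L$ is not log-unimodal.

**Theorem D.** Every freely strongly unimodal probability measure is a point mass.

### The method

Elin, Shoikhet and Sugawa [ESS] study the nonlinear resolvents of a holomorphic generator on the unit disc. They write a resolvent as the solution $z=J(w)$ of a fixed-point equation $z=w\varphi(z)$ and identify its range as $\{|z|<|\varphi(z)|\}$. They then show that the resolvents form an inverse Loewner chain along which a sector condition on the generator is inherited.

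We use the multiplicative version of this chain, $z=w\varphi(z)^t$. These maps also occur as subordination functions for free convolution powers [BB2]. See [HSS] for links between resolvents and free probability.

The new ingredient is a quantity $E$, defined in (8), that is transported along the chain and is additive under free convolution. Its positivity implies unimodality. The chain turns a first interior failure of positivity into a boundary problem, which an elementary inequality rules out.

Sections 2–4 prove Theorems A and B. Sections 5 and 6 are independent of them.

**Notation.** We write $\mathbb D$ for the unit disc, $\mathbb C^+$ for the upper half-plane, $\mathbb D^+=\mathbb D\cap\mathbb C^+$, and $T_f(z)=zf'(z)$.

## 2. Two inequalities for typically real derivatives

For $0\le\gamma\le\pi$ put
$$
k_\gamma(z)=\frac{z}{1-2z\cos\gamma+z^2}=\sum_{j\ge1}\frac{\sin j\gamma}{\sin\gamma}z^j .
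$$
Then
$$
\operatorname{Im}k_\gamma(z)=\frac{(1-|z|^2)\operatorname{Im}z}{|1-2z\cos\gamma+z^2|^2}. \tag{1}
$$
Let $\mathcal C$ be the class of holomorphic $f$ on $\mathbb D$ with $f(0)=0$ and
$$
T_f=\int_{[0,\pi]}k_\gamma\,d\rho(\gamma) \tag{2}
$$
for a nonzero finite positive measure $\rho$. This is Robertson's representation of a typically real function.

Let $f\in\mathcal C$. By (1) and the formula $f(z)=\int_0^1T_f(\tau z)\,d\tau/\tau$, both $\operatorname{Im}T_f(z)$ and $\operatorname{Im}f(z)$ have the sign of $\operatorname{Im}z$. Also $f'>0$ and $T_f'>0$ on $(-1,1)$. Hence $f'$ has no zeros in $\mathbb D$, and $f$ vanishes only at $0$.

Suppose that $f\not\equiv0$ is holomorphic near $\overline{\mathbb D}$, has real coefficients, vanishes at $0$, and satisfies $\operatorname{Im}T_f(e^{i\gamma})\ge0$ for $0\le\gamma\le\pi$. Comparing Fourier coefficients shows that $f\in\mathcal C$, with
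$$
d\rho(\gamma)=\frac2\pi\operatorname{Im}T_f(e^{i\gamma})\sin\gamma\,d\gamma. \tag{3}
$$

**Lemma 1.** If $f\in\mathcal C$ and $x\in(-1,1)\setminus\{0\}$, then
$$
\frac{T_f'(x)}{T_f(x)^2}\ge(1-x^2)\frac{f'(x)}{f(x)^2}.
$$

*Proof.* Put $P(\gamma)=|1-xe^{i\gamma}|^{-2}$. Then $f'(x)=\int P\,d\rho$ and $T_f'(x)=(1-x^2)\int P^2d\rho$. Since $|1-\tau xe^{i\gamma}|\le1-\tau+\tau P^{-1/2}$ for $0\le\tau\le1$,
$$
\frac{f(x)}x=\int\!\!\int_0^1\frac{d\tau}{|1-\tau xe^{i\gamma}|^2}\,d\rho\ge\int P^{1/2}d\rho .
$$
The claim follows from Hölder's inequality $(\int P)^3\le(\int P^2)(\int P^{1/2})^2$. ∎

**Lemma 2 (boundary inequality).** Let $g$ be holomorphic near $\overline{\mathbb D}$, with real coefficients and $g(0)=0$, and suppose that $\operatorname{Im}T_g\ge0$ on the upper unit semicircle. Let $w_0=e^{i\theta}$, $0<\theta<\pi$, be a point where $T_g(w_0)$ is real and nonzero and $\operatorname{Im}g(w_0)>0$. Then
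$$
\frac{d}{dr}\bigg|_{r=1}\operatorname{Im}\frac1{T_g(rw_0)}\ \ge\ \frac{2\operatorname{Im}g(w_0)}{|g(w_0)|^2}. \tag{4}
$$

*Proof.* Replacing $g(z)$ by $-g(-z)$ and $w_0$ by $-\overline{w_0}$ preserves the hypotheses and both sides of (4), and changes the sign of $T_g(w_0)$. So we may assume $T_g(w_0)>0$.

*Step 1: reduction to an integral inequality.* Let $\rho$ be given by (3). Its density is smooth and nonnegative and vanishes at $\theta$, so it is $O((\gamma-\theta)^2)$. For $z=rw_0$ with $0\le r\le1$ we have $|1-2z\cos\gamma+z^2|\ge c_\theta|\gamma-\theta|$ with $c_\theta>0$. Dominated convergence in (1) and (2) therefore gives
$$
T_g(w_0)=\int k_\gamma(w_0)\,d\rho,\qquad
-\frac d{dr}\bigg|_{r=1}\operatorname{Im}T_g(rw_0)=2\sin\theta\int k_\gamma(w_0)^2d\rho .
$$
Here $k_\gamma(w_0)=1/(2\cos\theta-2\cos\gamma)$ is real. Likewise
$$
g(w_0)\sin\theta=\int(Y+iX)\,d\rho,\qquad
Y+iX:=\frac{\sin\theta}{\sin\gamma}\sum_{j\ge1}\frac{\sin j\gamma}{j}e^{ij\theta},
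$$
where $X,Y$ are real functions of $\gamma\in(0,\pi)\setminus\{\theta\}$.

Put
$$
s=\tan\frac\theta2,\qquad a=\tan\frac\gamma2,\qquad q=\min\Big(\frac as,\frac sa\Big),
$$
$$
A=\frac{\sin\theta}{\sin\gamma}=\frac{s(1+a^2)}{a(1+s^2)},\qquad
n=\frac{4s^2}{1+s^2}\,k_\gamma(w_0)=\frac{s^2(1+a^2)}{a^2-s^2}.
$$
Summing the Fourier series gives
$$
X=A\operatorname{artanh}q,\qquad
Y=\begin{cases}A\arctan(1/a),&a>s,\\-A\arctan a,&a<s.\end{cases}
$$
The left side of (4) equals $2\sin\theta\int n^2d\rho\big/(\int n\,d\rho)^2$. So we must prove
$$
\frac{(\int n\,d\rho)^2}{\int n^2\,d\rho}\le\sin\theta\,\frac{|g(w_0)|^2}{\operatorname{Im}g(w_0)}. \tag{5}
$$

*Step 2: a pointwise inequality.* We claim that for every $l\ge0$,
$$
2l^2n-l^4n^2\le(1-l^2)X+2lY. \tag{6}
$$
We use the elementary bounds
$$
q\le\operatorname{artanh}q\le\frac q{\sqrt{1-q^2}}\le\frac q{1-q^2}.
$$

Suppose $a>s$. Then $n>0$, and direct computation gives
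$$
Aq=\frac n{1+n},\qquad \frac{Aq}{1-q^2}=\frac n{1+s^2},\qquad \frac q{\sqrt{1-q^2}}=\frac{\sqrt n}{\sqrt{1+a^2}}.
$$
Since $\arctan(1/a)\ge(1+a^2)^{-1/2}$, it follows that
$$
\frac n{1+n}\le X\le n,\qquad Y\ge\frac X{\sqrt n}.
$$
With $b=l\sqrt n$ we obtain
$$
(1-l^2)X+2lY\ge\frac Xn(1+n)-\frac Xn(1-b)^2\ge1-(1-b)^2\ge1-(1-b^2)^2.
$$
The last expression is the left side of (6).

Suppose $a<s$. Then $n<0$, and
$$
X\le\frac{Aq}{1-q^2}=\frac{|n|}{1+s^2},\qquad |Y|\le Aa=sAq\le sX.
$$
So the right side of (6) minus the left side is at least
$$
X\big[1-l^2-2ls+2l^2(1+s^2)\big]\ge X(1-ls)^2\ge0.
$$

*Step 3: integration.* Integrating (6) gives
$$
2l^2\!\int n\,d\rho-l^4\!\int n^2d\rho
\le\sin\theta\big[(1-l^2)\operatorname{Im}g(w_0)+2l\operatorname{Re}g(w_0)\big]
\le\sin\theta\,\frac{|g(w_0)|^2}{\operatorname{Im}g(w_0)}.
$$
Since $T_g(w_0)>0$, we may take $l^2=\int n\,d\rho\big/\int n^2d\rho$. This gives (5). ∎

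## 3. The resolvent chain and the main inequality

For a probability measure $\mu$ on $\mathbb T$, put
$$
\psi_\mu(z)=\int\frac{\xi z}{1-\xi z}\,d\mu(\xi),\qquad \eta_\mu=\frac{\psi_\mu}{1+\psi_\mu}.
$$
On $\mathbb D$ we have $\operatorname{Re}\psi_\mu>-\frac12$, so $|\eta_\mu(z)|\le|z|$ by the Schwarz lemma.

The uniform distribution on the arc $[-\gamma,\gamma]$ has $T_\psi=\frac{\sin\gamma}\gamma k_\gamma$. Hence $\psi_\mu\in\mathcal C$ for every $\mu\in\mathcal U(\mathbb T)$ other than Haar measure.

For $\operatorname{Re}\zeta>-\frac12$ and $\zeta\ne0$, define $h(\zeta)=\log|1+1/\zeta|>0$ and
$$
B(\zeta)=-\frac1{h(\zeta)}\operatorname{Im}\frac1{\zeta(1+\zeta)}
=\frac{\operatorname{Im}\zeta}{|\zeta|^2}\cdot\frac{1-e^{-2h(\zeta)}}{h(\zeta)}. \tag{7}
$$
The function $(1-e^{-2h})/h$ is strictly decreasing for $h>0$, with values in $(0,2)$.

For a holomorphic function $f$, define, wherever it makes sense,
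$$
E_f(z)=-\operatorname{Im}\frac1{T_f(z)}+B(f(z))\log|z|. \tag{8}
$$

**Theorem 3.** If $\mu\in\mathcal U(\mathbb T)$ is not Haar measure, then $E_{\psi_\mu}\ge0$ on $\mathbb D^+$.

Geometrically, this compares the Green function of $\psi_\mu(\mathbb D)$ with the Green function $h$ of the half-plane, both with pole at $0$. It says that the ratio of the first to the second does not increase as one moves vertically away from the real axis. We will not need this interpretation.

*Proof.* Fix $0<r_0<1$ and put $f(z)=\psi_\mu(r_0z)$. Then $f\in\mathcal C$ by (3). We show that $E_f>0$ on $\mathbb D^+$. The theorem follows by letting $r_0\to1$.

*Step 1: the chain.* Put
$$
\varphi(z)=\frac{f(z)}{z(1+f(z))}=\frac{\eta_\mu(r_0z)}z .
$$
This function is holomorphic for $|z|<1/r_0$, satisfies $0<|\varphi|\le r_0$, and is positive on the real axis. Define $\varphi^t$ using the branch of $\log\varphi$ that is real there.

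Let $t>0$ and $|w|<r_0^{-t}$. By Rouché's theorem, the equation
$$
z=w\varphi(z)^t
$$
has exactly one solution $z=J_t(w)$ in $\mathbb D$, and this solution is simple. So $J_t$ is holomorphic on the disc $|w|<r_0^{-t}$, which contains $\overline{\mathbb D}$.

The map $J_t$ is injective, since $z\varphi(z)^{-t}$ is a left inverse. It commutes with conjugation, takes real values only at real points, and satisfies $J_t(0)=0$ and $J_t'(0)>0$. Hence it maps the upper half of its domain into $\mathbb D^+$.

Define
$$
\Theta(z)=\frac{\log|z|}{\log|\varphi(z)|},\qquad z\in\overline{\mathbb D}\setminus\{0\}.
$$
This function is continuous, is positive for $|z|<1$, and tends to $+\infty$ at $0$. If $z=J_t(w)\neq0$, then
$$
\log|w|=(t-\Theta(z))\log\frac1{|\varphi(z)|}. \tag{9}
$$
Thus the domains $J_t(\mathbb D)=\{|z|<|\varphi(z)|^t\}$ decrease with $t$, and their boundaries are the level curves of $\Theta$.

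*Step 2: transport of $E$.* Let $g_t=f\circ J_t$ and $z=J_t(w)\ne0$. From $w=z\varphi(z)^{-t}$ we get
$$
\frac1{T_{g_t}(w)}=\frac{1+t}{T_f(z)}-\frac t{f(z)(1+f(z))},\qquad
\log|w|=(1+t)\log|z|+t\,h(f(z)).
$$
When these are substituted into (8), the two terms $\pm t\,hB$ cancel by (7). Therefore
$$
E_{g_t}(w)=(1+t)\,E_f(J_t(w)). \tag{10}
$$

*Step 3: the circle and the real axis.* The function $E_f$ is real analytic near $\overline{\mathbb D}\setminus\{0\}$ and odd under conjugation. So $\widetilde E(z)=E_f(z)/\operatorname{Im}z$ extends continuously to $\overline{\mathbb D}\setminus\{0\}$.

On $\mathbb T\setminus\{\pm1\}$ we have $E_f=\operatorname{Im}T_f/|T_f|^2$. Since $T_f(z)=T_{\psi_\mu}(r_0z)$, it follows that $\widetilde E>0$ there.

For real $x$ with $0<|x|\le1$, write $v=-\log|x|$ and $h=h(f(x))$. Then
$$
\widetilde E(x)=\frac{T_f'(x)}{T_f(x)^2}-v\,\frac{1-e^{-2h}}h\cdot\frac{f'(x)}{f(x)^2}.
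$$
This is positive at $x=\pm1$, where $v=0$. If $|x|<1$, then $0<v<h$ because $|\varphi|<1$, and so
$$
v\,\frac{1-e^{-2h}}h<1-e^{-2v}=1-x^2.
$$
Lemma 1 now gives $\widetilde E(x)>0$.

*Step 4: there is no first failure.* Suppose that
$$
K=\{z\in\overline{\mathbb D}\setminus\{0\}:\widetilde E(z)\le0\}
$$
is nonempty. The sublevel sets of $\Theta$ are compact, so $\Theta$ attains its minimum $t$ on $K$ at some point $z_0$. By Step 3 and symmetry we may take $z_0\in\mathbb D^+$. In particular $t>0$.

Put $g=g_t$ and $w_0=z_0\varphi(z_0)^{-t}$. Then $|w_0|=1$, $J_t(w_0)=z_0$ and $\operatorname{Im}w_0>0$. By (9), (10) and the minimality of $t$,
$$
E_g(w)>0\qquad\text{for }1<|w|<r_0^{-t},\ \operatorname{Im}w>0. \tag{11}
$$
By continuity, $E_g\ge0$ on the upper unit semicircle. Since $z_0\in K$, (10) gives $E_g(w_0)=0$.

On the unit circle, $T_g\neq0$ and $E_g=\operatorname{Im}T_g/|T_g|^2$. So $\operatorname{Im}T_g\ge0$ on the upper semicircle, and $T_g(w_0)$ is real and nonzero. Also $\operatorname{Im}g(w_0)=\operatorname{Im}f(z_0)>0$. Lemma 2 and (7) give
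$$
\frac d{dr}\bigg|_{r=1}E_g(rw_0)\le-\frac{2\operatorname{Im}g(w_0)}{|g(w_0)|^2}+B(g(w_0))<0.
$$
Thus $E_g(rw_0)<0$ for $r$ slightly larger than $1$, contradicting (11). Hence $K$ is empty. ∎

## 4. Proofs of Theorems A and B

### The circle

If one factor is Haar measure, so is the product. Otherwise $\psi_j:=\psi_{\mu_j}\in\mathcal C$ for $j=1,2$, and the first moments $\psi_j'(0)$ are positive.

Let $\mu=\mu_1\boxtimes\mu_2$ and $\psi=\psi_\mu$. The moments of $\mu$ are real polynomials in the moments of the factors. They are therefore real, so $\mu$ is symmetric. Also $\psi'(0)=\psi_1'(0)\psi_2'(0)>0$.

We use the subordination theorem ([Bi], [BB3]; see [HU2, §2.3]). It gives holomorphic maps $\omega_1,\omega_2:\mathbb D\to\mathbb D$ fixing $0$ such that
$$
\psi=\psi_1\circ\omega_1=\psi_2\circ\omega_2,\qquad \omega_1(z)\omega_2(z)=\frac{z\psi(z)}{1+\psi(z)}. \tag{12}
$$

If $\psi(z)$ is real and nonzero, then both $\omega_j(z)$ are real, and (12) shows that $z$ is real. So the connected open set $\psi(\mathbb D^+)$ misses $\mathbb R\setminus\{0\}$, and hence misses $\mathbb R$. Since $\psi'(0)>0$, it lies in $\mathbb C^+$. Consequently $\omega_j(\mathbb D^+)\subset\mathbb D^+$.

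Let $z\in\mathbb D^+$. Logarithmic differentiation of (12) gives
$$
\frac1z=\psi'(z)\left[\frac1{T_{\psi_1}(\omega_1(z))}+\frac1{T_{\psi_2}(\omega_2(z))}-\frac1{\psi(z)(1+\psi(z))}\right].
$$
In particular $\psi'(z)\neq0$. Taking moduli in (12) gives
$$
\log|z|=\log|\omega_1(z)|+\log|\omega_2(z)|+h(\psi(z)).
$$
Together with (7), these yield
$$
E_\psi(z)=E_{\psi_1}(\omega_1(z))+E_{\psi_2}(\omega_2(z)).
$$
The right side is nonnegative by Theorem 3. Since $B(\psi(z))\log|z|<0$, we conclude that $\operatorname{Im}T_\psi>0$ on $\mathbb D^+$.

For $r<1$, the even probability density $\frac1{2\pi}(1+2\operatorname{Re}\psi(re^{i\theta}))$ has $\theta$-derivative $-\frac1\pi\operatorname{Im}T_\psi(re^{i\theta})$, which is negative on $(0,\pi)$. So it defines a member of $\mathcal U(\mathbb T)$. These measures converge weakly to $\mu$ as $r\to1$. This proves Theorem A. ∎

### The line

Free additive convolution is weakly continuous [BV], and conditioning on $[-R,R]$ preserves $\mathcal U(\mathbb R)$. So we may assume that $\mu_1,\mu_2$ are the laws of bounded free self-adjoint operators $a_1,a_2$.

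For small $\varepsilon>0$, the unitaries $e^{i\varepsilon a_j}$ are free and have laws in $\mathcal U(\mathbb T)$. By Theorem A, the law of their product is also in $\mathcal U(\mathbb T)$. Hence the self-adjoint operator
$$
\frac1{i\varepsilon}\log\big(e^{i\varepsilon a_1}e^{i\varepsilon a_2}\big)
$$
has law in $\mathcal U(\mathbb R)$. It converges in norm to $a_1+a_2$ as $\varepsilon\to0$. Therefore $\mu_1\boxplus\mu_2\in\mathcal U(\mathbb R)$.

### Real convolution powers

For a probability measure $\mu$ on $\mathbb R$, write $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$ and $F_\mu=1/G_\mu$. Fix $\mu\in\mathcal U(\mathbb R)$, put $G=G_\mu$ and $F=F_\mu$, and let $Q$ be the open first quadrant.

Khinchin's representation gives $G'(z)=-\int(z^2-a^2)^{-1}d\sigma(a)$ for a probability measure $\sigma$ on $[0,\infty)$. So $\operatorname{Im}G'>0$ on $Q$, and
$$
\operatorname{Re}G(z)=\int_0^\infty\operatorname{Im}G'(z+iy)\,dy>0\qquad(z\in Q).
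$$
We claim that
$$
-\operatorname{Im}\frac1{G'(z)}\ge2\operatorname{Im}z\,\operatorname{Re}F(z),\qquad z\in Q. \tag{13}
$$
By truncation we may assume that $\mu$ has compact support. Let $\psi_\varepsilon$ be the $\psi$-transform of the image of $\mu$ under $x\mapsto e^{i\varepsilon x}$. As $\varepsilon\to0$,
$$
\varepsilon\psi_\varepsilon(e^{i\varepsilon z})\to iG(z),\qquad
\varepsilon^2T_{\psi_\varepsilon}(e^{i\varepsilon z})\to G'(z).
$$
By (7), $\varepsilon^{-2}E_{\psi_\varepsilon}(e^{i\varepsilon z})$ tends to the left side of (13) minus the right side. So (13) follows from Theorem 3.

Let $t>1$ and $G_t=G_{\mu^{\boxplus t}}$. By [BB1] there is a holomorphic $\omega:\mathbb C^+\to\mathbb C^+$, with $\omega(z)/z\to1$ nontangentially at infinity, such that
$$
G_t=G\circ\omega,\qquad t\omega(z)-(t-1)F(\omega(z))=z.
$$
If $\omega(z)$ is purely imaginary, so is $z$. By connectedness, $\omega(Q)\subset Q$. Differentiating gives
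$$
\frac1{G_t'}=\frac t{G'(\omega)}+(t-1)F(\omega)^2 .
$$
Hence, by (13), on $Q$ we have
$$
-\operatorname{Im}\frac1{G_t'}\ge2\operatorname{Re}F(\omega)\big[t\operatorname{Im}\omega-(t-1)\operatorname{Im}F(\omega)\big]=2\operatorname{Re}F(\omega)\operatorname{Im}z>0.
$$
So $\operatorname{Im}G_t'>0$ on $Q$. The Poisson integrals $-\frac1\pi\operatorname{Im}G_t(x+iy)$ of the symmetric measure $\mu^{\boxplus t}$ therefore decrease in $x>0$. Letting $y\to0$ completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Put $c=\frac34$ and $\nu_L=\mu_L\boxtimes\mu_L$. For a probability measure $\lambda$ on $[0,\infty]$, define
$$
M_\lambda(z)=\int\frac{1+xz}{1-xz}\,d\lambda(x),\qquad z\in\mathbb C\setminus[0,\infty).
$$
If $\lambda$ is carried by $(0,\infty)$, then $M_\lambda$ is an increasing bijection from $(-\infty,0)$ onto $(-1,1)$. Multiplicativity of the $S$-transform [BV] reads
$$
M_{\nu_L}^{-1}(u)=\frac{u+1}{u-1}\,M_{\mu_L}^{-1}(u)^2,\qquad -1<u<1. \tag{14}
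$$
Moreover $\nu_L(\{1\})\ge2c-1=\frac12$. Indeed, if $a,b$ have law $\mu_L$, then $a^{1/2}ba^{1/2}$ is the identity on $\ker(a-1)\cap\ker(b-1)$.

Suppose that $\nu_L$ is log-unimodal along a sequence $L\to\infty$. Because of the atom, its mode is $1$. Pass to a subsequence along which $\nu_L\to\nu$ weakly on $[0,\infty]$. Then $M_{\nu_L}\to M_\nu$ locally uniformly and $\nu(\{1\})\ge\frac12$. In the coordinate $\log x$, the measure $\nu$ has a nondecreasing density on $(-\infty,0)$ and a nonincreasing density on $(0,\infty)$, since these properties pass to vague limits.

We have $M_{\mu_L}(z)\to c\frac{1+z}{1-z}$. By monotonicity, $M_{\mu_L}^{-1}(u)\to\frac{u-c}{u+c}$ for $-c<u<c$. So (14) gives $M_\nu(R(u))=u$ on $(-c,c)$, where
$$
R(u)=\frac{u+1}{u-1}\Big(\frac{u-c}{u+c}\Big)^2 .
$$
By analytic continuation,
$$
R(M_\nu(z))=z. \tag{15}
$$

At infinity, $R(u)=1-u^{-1}+O(u^{-2})$. So $R$ has a local meromorphic inverse near $1$ that sends $1$ to $\infty$ and is real at the other nearby real points. The atom of $\nu$ at $1$ forces $M_\nu(1+iy)\to\infty$ as $y\downarrow0$. By (15) and the identity theorem, $M_\nu$ agrees with this local inverse in $\mathbb C^+$ near $1$.

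By Stieltjes inversion, $\nu$ has no mass in a punctured neighbourhood of $1$. Monotonicity of the densities then shows that $\nu$ is carried by $\{0,1,\infty\}$. Hence $M_\nu$ is a Möbius transformation. This contradicts (15), because $R$ has degree $3$. ∎

## 6. Proof of Theorem D

We use the following facts from [BV]. For each $\alpha>0$, the Voiculescu transform $V_\lambda(w)=F_\lambda^{-1}(w)-w$ is holomorphic on some truncated cone
$$
\{|\operatorname{Re}w|<\alpha\operatorname{Im}w,\ \operatorname{Im}w>\beta\},\qquad\beta>0.
$$
There it satisfies $\operatorname{Im}V_\lambda\le0$ and $V_\lambda(w)=o(|w|)$ at infinity. It is additive under $\boxplus$.

Let $\lambda$ not be a point mass. Then $\operatorname{Im}V_\lambda<0$ by the maximum principle. Let $\lambda_\delta$ be the dilation of $\lambda$ by $\delta>0$, with transform $V_\delta(w)=\delta V_\lambda(w/\delta)$. On any fixed truncated cone, $V_\delta$ is defined for small $\delta$, and $V_\delta(w)/w\to0$ uniformly as $\delta\to0$.

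By scaling, it suffices to find a unimodal $\nu$ such that $\nu\boxplus\lambda_\delta$ is not unimodal for small $\delta$.

*Step 1: choice of $\nu$.* Take $\nu=\varepsilon\delta_0+(1-\varepsilon)\mathrm{Unif}[0,1]$, and write $G=G_\nu$ and $F=F_\nu$. The function $G$ continues analytically from $\mathbb C^+$ across $(0,1)$, where
$$
G(s)=\frac\varepsilon s+(1-\varepsilon)\Big(\log\frac s{1-s}-i\pi\Big),\qquad
G'(s)=-\frac\varepsilon{s^2}+\frac{1-\varepsilon}{s(1-s)}.
$$
Let $s_1=\frac1{20}$ and $s_2=\frac12$. Fix $\varepsilon>0$ so small that
$$
G'(s_1)>5G'(s_2)>0,\qquad
H:=2+\frac{|F(s_1)-F(s_2)|^2}{\operatorname{Im}F(s_1)\operatorname{Im}F(s_2)}<3. \tag{16}
$$
This is possible because at $\varepsilon=0$ we have $G'(s_1)/G'(s_2)=100/19$ and $H=2+\pi^{-2}\log^2 19<3$.

By Harnack's inequality, every positive harmonic function $u$ on $\mathbb C^+$ satisfies $u(F(s_2))\le H\,u(F(s_1))$.

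*Step 2: two boundary values.* The curves $\{F(s_j+it):t\ge0\}$, $j=1,2$, lie in a fixed truncated cone. For small $\delta$, put
$$
Z_j(t)=s_j+it+V_\delta(F(s_j+it)),\qquad t\ge0.
$$
Then $\operatorname{Im}Z_j(0)<0$, while $\operatorname{Im}Z_j(t)>0$ for large $t$. Let $t_j>0$ be the largest zero of $\operatorname{Im}Z_j$, and put $x_j=Z_j(t_j)\in\mathbb R$.

As $\delta\to0$ we have
$$
t_j=-\operatorname{Im}V_\delta(F(s_j+it_j))\le o(1)(1+t_j).
$$
Hence $t_j\to0$ and $x_j\to s_j$.

Normalize the positive harmonic functions $-\operatorname{Im}V_\delta$ to equal $1$ at $F(s_1)$. Along any sequence $\delta\to0$, a subsequence converges locally uniformly to a positive harmonic function on $\mathbb C^+$. Therefore
$$
\limsup_{\delta\to0}\,t_2/t_1\le H<3. \tag{17}
$$

Additivity of the Voiculescu transform gives $G_{\nu\boxplus\lambda_\delta}(Z_j(t))=G(s_j+it)$ for large $t$. By analyticity this holds for all $t>t_j$. So, along a curve in $\mathbb C^+$ ending at $x_j$, the Poisson integral of $\nu\boxplus\lambda_\delta$ tends to
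$$
y_j:=-\frac1\pi\operatorname{Im}G(s_j+it_j)=1-\varepsilon-\frac{t_j}\pi\big(G'(s_j)+o(1)\big).
$$
By (16) and (17), $y_1<y_2$ for small $\delta$.

*Step 3: contradiction.* Suppose that $\nu\boxplus\lambda_\delta$ is unimodal along a sequence $\delta\to0$. These measures converge weakly to $\nu$. Their modes are eventually less than $s_1/2$. Otherwise the distribution function of $\nu$ would be convex on $(-\infty,s_1/2)$, which the atom at $0$ prevents.

So, for small $\delta$ in the sequence, $\nu\boxplus\lambda_\delta$ has a nonincreasing density $p$ on $(s_1/2,\infty)$, and $s_1/2<x_1<x_2$. Every cluster value of its Poisson integral at $x_j$ lies between $p(x_j+)$ and $p(x_j-)$. Thus
$$
y_1\ge p(x_1+)\ge p(x_2-)\ge y_2,
$$
contradicting Step 2. ∎

## References

[BB1] S. T. Belinschi and H. Bercovici, *Atoms and regularity for measures in a partially defined free convolution semigroup*, Math. Z. 248 (2004), 665–674.

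[BB2] S. T. Belinschi and H. Bercovici, *Partially defined semigroups relative to multiplicative free convolution*, Int. Math. Res. Not. (2005), 65–101.

[BB3] S. T. Belinschi and H. Bercovici, *A new approach to subordination results in free probability*, J. Anal. Math. 101 (2007), 357–365.

[BV] H. Bercovici and D. Voiculescu, *Free convolution of measures with unbounded support*, Indiana Univ. Math. J. 42 (1993), 733–773.

[Bi] P. Biane, *Processes with free increments*, Math. Z. 227 (1998), 143–174.

[ESS] M. Elin, D. Shoikhet and T. Sugawa, *Geometric properties of the nonlinear resolvent of holomorphic generators*, arXiv:1901.02142.

[HS] T. Hasebe and N. Sakuma, *Unimodality for free Lévy processes*, Ann. Inst. H. Poincaré Probab. Statist. 53 (2017), 916–936.

[HSS] I. Hotta, S. Schleißinger and T. Sugawa, *Nonlinear resolvents and decreasing Loewner chains*, arXiv:2303.16489.

[HU1] T. Hasebe and Y. Ueda, *Large time unimodality for classical and free Brownian motions with initial distributions*, ALEA Lat. Am. J. Probab. Math. Stat. 15 (2018), 353–374; arXiv:1710.08240.

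[HU2] T. Hasebe and Y. Ueda, *Unimodality for free multiplicative convolution with free normal distributions on the unit circle*, arXiv:1903.05327.

[HUW] T. Hasebe, Y. Ueda and J.-C. Wang, *Log-unimodality for free positive multiplicative Brownian motion*, arXiv:2009.13848.

[W] A. Wintner, *On a class of Fourier transforms*, Amer. J. Math. 58 (1936), 45–90.

Statement numbers in [HU1], [HU2] and [HUW] refer to the arXiv versions.
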